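\documentclass[11pt]{amsart}
\usepackage{enumerate,amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sZ}{\mathscr{Z}}
\newcommand{\ol}[1]{\overline{#1}}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Res}{Res}

\title{The Bruhat order on $p$-adic symmetric spaces}
\author{Claude}
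\date{Autonomous unpublished manuscript}
\subjclass[2020]{20G25, 14M15, 14M27, 11E72}
\keywords{Symmetric space, local field, orbit closure, Bruhat order, Galois cohomology}

\begin{document}

\begin{abstract}
We determine the closure relations among the orbits of a symmetric subgroup on the flag manifold of a reductive group, over any local field of characteristic different from $2$. These relations were known over the complex and real numbers by work of Richardson--Springer and Matsuki, but the usual induction on the weak order breaks down over $p$-adic fields. We show that the orbits lying above a given one are exactly those meeting one explicit Schubert cell, and we turn this into a finite rule which uses only rank one data. For Galois symmetric pairs over $p$-adic fields, the rule reduces to a Weyl group computation and a single linear congruence.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
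\tableofcontents

\section{Introduction}
\subsection{Context and motivation}
In this paper $F$ is a local field whose characteristic is not $2$, and all closures are taken in the topology induced by $F$.

Let $\bG$ be a connected reductive $F$-group with an $F$-involution $\theta$. Put $G=\bG(F)$, and let $H$ be a subgroup with $(\bG^\theta)^\circ(F)\subseteq H\subseteq \bG^\theta(F)$. Then $H$ acts on the compact flag manifold $\cB=G/P$, where $P$ is a minimal parabolic subgroup. There are two basic problems about this action, or equivalently about the action of $P$ on the symmetric space $H\backslash G$:
\begin{enumerate}[(i)]
\item to parametrize the orbits;
\item to decide when one orbit lies in the closure of another.
\end{enumerate}
Both arise in the study of $H$-invariant functionals on induced representations, which are analyzed by filtering $\cB$ by open unions of orbits; see for example \cite{Off17}.

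Problem (i) was solved by Helminck and Wang \cite{HW93}, who also proved that the number of orbits is finite and characterized the open and the closed ones. See \cite{Hun19} for further work on split groups. The partial order in problem (ii) is called the \emph{Bruhat order}, and general descriptions of it are as follows.
\begin{center}
\begin{tabular}{|c|c|}
\hline
Base field & Description of the Bruhat order\\
\hline
algebraically closed (Zariski topology) & Richardson--Springer \cite{RS90}\\
real numbers & Matsuki \cite{Mat88}\\
non-archimedean local field & Theorem \ref{thm:main} below\\
\hline
\end{tabular}
\end{center}
Over $\mathbb{C}$ there are also explicit models for particular families, such as \cite{Wys16,GM17}. To our knowledge, no general description was previously available in the last case.

The new difficulty is arithmetic. Over $\mathbb{C}$, each orbit which is not closed is obtained from a smaller one by the action of a simple reflection, and its closure is computed by induction from there. Over a $p$-adic field this fails already for $GL(3)/O(3)$. An isotropic ternary form $\langle a,b,c\rangle$ can have both $\langle a,b\rangle$ and $\langle b,c\rangle$ anisotropic. It then gives an open orbit whose boundary has codimension two and which no simple reflection lowers (Example \ref{ex:ternary}). For this reason we compute the orbits \emph{above} a given orbit, rather than those below it.

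\subsection{Summary of results}
Let $(W,S)$ be the relative Weyl group, with length function $\ell$ and longest element $w_0$. For $J\subseteq S$ let $w_J$ be the longest element of $W_J$. Let $\delta\colon\cB\times\cB\to W$ be the relative position, so that $\delta(gP,g'P)=u$ when $g^{-1}g'\in PuP$. For $X\subseteq\cB$ set
\[
X*u=\{y\in\cB\mid \delta(x,y)=u\text{ for some }x\in X\},\qquad X[J]=\bigcup_{u\in W_J}X*u .
\]
Thus $X[J]=\pi_J^{-1}\pi_J(X)$ for the projection $\pi_J\colon G/P\to G/P_J$. We write $X[s]$ for $X[\{s\}]$.

The function $\varphi(x)=\delta(x,\theta x)$ is constant on $H$-orbits, and $W$ acts on the set of orbits by the \emph{cross action} $\sO\mapsto\sO\times v$. Each $s\in S$ is a complex ascent, an imaginary ascent, a complex descent or a real descent of $\sO$, according to the value of $\varphi(\sO)$. These notions are recalled in Section \ref{sec:pairs}.

By the \emph{orbit graph} we mean the finite set $H\backslash\cB$, together with $\varphi$ and, for each $s\in S$, the partition into the classes $\sO[s]$. Each class consists of the orbits meeting a single flag manifold of rank one. We write $\sO\leq\sZ$ if $\sO\subseteq\ol{\sZ}$, and we define the \emph{star} of $\sO$ to be
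\[
\St(\sO)=\bigcup_{\sZ\geq\sO}\sZ .
\]

\begin{theorem}\label{thm:main}
Let $\sO$ be an $H$-orbit in $\cB$ and let $w=\varphi(\sO)$. Then the following hold.
\begin{enumerate}[(i)]
\item The star of $\sO$ is
\[
\St(\sO)=(\sO\times ww_0)*(w_0w^{-1}).
\]
\item Starting from $\sO$, apply the cross actions of successive complex ascents $s_1,\dots,s_k$ until $\sO'=\sO\times s_1\cdots s_k$ has no complex ascent. Let $J$ be the set of ascents of $\sO'$. Then
\[
\St(\sO)=\bigl((\sO'\times w_J)*w_J\bigr)[s_k]\cdots[s_1].
\]
\item Every operation in (ii) is computed from the orbit graph by the rules of Corollary \ref{cor:rules}. In particular, the orbit graph determines the Bruhat order.
\item For $I\subseteq S$ and any orbit $\sZ$, we have $\pi_I(\sO)\subseteq\ol{\pi_I(\sZ)}$ in $G/P_I$ if and only if $\sZ\subseteq\St(\sO)[I]$.
\end{enumerate}
\end{theorem}

The proof is completed in Section \ref{sec:proof}. There is no restriction on the residue characteristic, and neither group is assumed to be quasi-split. The main geometric tool is a rational version of the attractive slices of Mars and Springer \cite[\S6]{MS98}. We use it in the form of a whole Schubert cell, because the rational points of such a cell can be reached by galleries.

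Our second result makes the order explicit for \emph{Galois pairs}. Here $F$ is a finite extension of $\QQ_p$, the extension $E/F$ is quadratic, $\bH$ is any connected reductive $F$-group, and
\[
G=\bH(E),\qquad H=\bH(F).
\]
In Section \ref{sec:galois} we recall a finitely generated abelian group $\Lambda$ with an action of $W$, elements $a_s\in\Lambda$ for $s\in S$, and involutions $\tau_w$ of $\Lambda$. If $\bH$ splits over $E$, then $\Lambda$ is the cocharacter lattice and the $a_s$ are the simple coroots. Two orbits with the same value $w$ of $\varphi$ have a cohomological invariant $\inv(\sO,\sO')\in\Lambda/(1-\tau_w)\Lambda$, which vanishes only when they are equal. Call an orbit in $\sO[s]$ a \emph{top orbit} if it maximizes $\ell\circ\varphi$ there.

\begin{theorem}\label{thm:galois}
Let $\sO_0$ and $\sZ_0$ be orbits for a Galois pair. Choose successively an ascent $s_j$ of $\sO_{j-1}$ and a top orbit $\sO_j$ in $\sO_{j-1}[s_j]$, until $\varphi(\sO_k)=w_0$. For $1\le j\le k$ choose a top orbit $\sZ_j$ in $\sZ_{j-1}[s_j]$. Define subgroups $K_j\subseteq\Lambda$ by $K_0=0$ and
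\[
K_j=\begin{cases}
s_jK_{j-1}&\text{if $s_j$ is a complex ascent of $\sZ_{j-1}$},\\
K_{j-1}&\text{if $s_j$ is a complex descent of $\sZ_{j-1}$},\\
K_{j-1}+\ZZ a_{s_j}&\text{otherwise}.
\end{cases}
\]
Then $\sO_0\leq\sZ_0$ if and only if
\[
\varphi(\sZ_k)=w_0\qquad\text{and}\qquad \inv(\sZ_k,\sO_k)\equiv0 \pmod{K_k}.
\]
\end{theorem}

This is proved in \S\ref{ssec:galoisproof}. The elements $\varphi(\sZ_j)$ and the groups $K_j$ depend only on $\varphi(\sZ_0)$ and the word $s_1,\dots,s_k$. So the arithmetic enters through the one class $\inv(\sZ_k,\sO_k)$. Section \ref{sec:examples} illustrates both theorems.

\section{Symmetric pairs and their flag manifolds}\label{sec:pairs}
This section fixes notation and collects the known results that we use. Our references are \cite{BT65,BT72} for reductive groups and \cite{HW93} for involutions.

\subsection{Conventions}
We regard $\cB$ as the set of minimal parabolic $F$-subgroups of $\bG$, and call its points \emph{chambers}. The stabilizer of $x\in\cB$ is $P_x$, with unipotent radical $U_x$. An \emph{apartment} $\Sigma$ is the set of chambers fixed by a maximal $F$-split torus $A$. For $x\in\Sigma$ and $v\in W$, let $x^v$ be the chamber of $\Sigma$ with $\delta(x,x^v)=v$, and put $U_x^-=U_{x^{w_0}}$.

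A pair $(x,\Sigma)$ with $x\in\Sigma$ determines the root system $\Phi$ of $A$, the set $\Phi^+$ of roots in $U_x$, and an identification of $W$ with the Weyl group of $A$. We write $U_\alpha$ for the root group of $\alpha$, which includes that of $2\alpha$ when this is a root. We use the following standard facts.
\begin{enumerate}
\item[(B1)] $G$ acts transitively on the pairs $(x,\Sigma)$, with stabilizer $Z_G(A)$.
\item[(B2)] For $x,z\in\Sigma$, the Schubert cell $\{y\mid\delta(z,y)=\delta(z,x)\}$ equals $(U_z\cap U_x^-)x$. The stabilizer of $x$ in $U_x^-$ is trivial.
\item[(B3)] Let $s\in S$ have simple root $\alpha$. The \emph{$s$-panel} $\{x\}[s]$ equals $\{x\}\sqcup U_\alpha x^s=\{x^s\}\sqcup U_{-\alpha}x$ and has no isolated points. It is fixed pointwise by the normal subgroup $N_s$ of $U_x$ whose roots are the positive roots not proportional to $\alpha$.
\item[(B4)] For $w\in W$, the set of pairs with $\delta(x,y)\leq w$ is closed. If $\ell(uv)=\ell(u)+\ell(v)$, then $X*(uv)=(X*u)*v$.
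\end{enumerate}
The maps $\pi_J$ are open and proper. Hence for every $X\subseteq\cB$ we have
\begin{equation}\label{eq:sat}
\ol{X[J]}=\ol{X}[J].
\end{equation}

\subsection{Stable apartments and the cross action}
The involution $\theta$ acts on $\cB$. It induces an automorphism $\sigma$ of $(W,S)$ with $\delta(\theta x,\theta y)=\sigma(\delta(x,y))$, and so $\sigma(\varphi(x))=\varphi(x)^{-1}$.

\begin{theorem}[{\cite[Lemma 2.4 and \S6]{HW93}}]\label{thm:HW}
Every chamber $x$ lies in the apartment of a $\theta$-stable maximal $F$-split torus. This torus is unique up to conjugation by a $\theta$-fixed element of $U_x$. The set $H\backslash\cB$ is finite.
\end{theorem}

From now on, a chamber $x$ comes with such an apartment $\Sigma$ and torus $A$, so that $\theta$ acts on $\Phi$. Choose a cocharacter $\lambda_0$ of $A$ which is positive on $\Phi^-=-\Phi^+$, and put
\begin{equation}\label{eq:lambda}
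\Psi=\Phi^-\cap\theta\Phi^-,\qquad U_\Psi=U_x^-\cap\theta(U_x^-),\qquad\lambda=\lambda_0+\theta\lambda_0 .
\end{equation}

\begin{lemma}\label{lem:contract}
We have $\lambda(F^\times)\subseteq H$, and $\lambda(t)u\lambda(t)^{-1}\to1$ as $t\to0$ for all $u\in U_\Psi$. Every $\theta$-fixed element of $U_x^-$ or of $U_x$ lies in $H$.
\end{lemma}
\begin{proof}
The cocharacter $\lambda$ is $\theta$-fixed, so it takes values in $(\bG^\theta)^\circ$. It is positive on $\Psi$, which is the set of roots of $U_\Psi$. This gives the first assertion.

A $\theta$-fixed element of $U_x^-$ lies in $U_\Psi$. Since $H$ is open in $\bG^\theta(F)$, some $\lambda(t)$-conjugate of it lies in $H$, and hence so does the element itself. For $U_x$, use $-\lambda$.
\end{proof}

By Theorem \ref{thm:HW} and Lemma \ref{lem:contract}, the orbit $\sO=Hx$ determines the pair $(x,\Sigma)$ up to $H$. We may therefore define the cross action, as in \cite{RS90}, by $\sO\times v=Hx^v$. It is a right action of $W$. If $w=\varphi(\sO)$, then
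\begin{equation}\label{eq:cross}
\theta(x^v)=x^{w\sigma(v)},\qquad\varphi(\sO\times v)=v^{-1}w\sigma(v).
\end{equation}

\subsection{Types of simple reflections}
Let $w=\varphi(\sO)$. We call $s\in S$ an \emph{ascent} of $\sO$ if $\ell(sw)>\ell(w)$, and a \emph{descent} otherwise. We call it \emph{complex} if $sw\sigma(s)\neq w$. An ascent which is not complex is \emph{imaginary}, and a descent which is not complex is \emph{real}.

Let $\alpha$ be the simple root of $s$. By \eqref{eq:cross} we have $\theta\Phi^+=w\Phi^+$, and the reflection in $\theta\alpha$ is $w\sigma(s)w^{-1}$. So $s$ is an ascent exactly when $\theta\alpha\in\Phi^+$. It is imaginary exactly when $\theta\alpha=\alpha$, and real exactly when $\theta\alpha=-\alpha$.

The values of $\varphi$ on $\sO[s]$ lie in the double coset $\langle s\rangle w\langle\sigma(s)\rangle$, which is $\{w,sw\}$ if $s$ is not complex. Since $\ell(w\sigma(s))=\ell(sw)$, the element $w$ is the longest in this double coset when $s$ is a descent.

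\section{Attractive Schubert cells}\label{sec:cells}
Here we attach to each chamber $x$ the subset
\[
C_x=U_\Psi\,x\subseteq\cB
\]
and show that it detects the star of $Hx$. The contraction and the tangent space computation in the next proof follow \cite[\S6]{MS98}, where the field is algebraically closed.

\begin{proposition}\label{prop:cell}
Let $\sO=Hx$ and $w=\varphi(\sO)$.
\begin{enumerate}[(i)]
\item $C_x$ is the Schubert cell $\{x^{ww_0}\}*(w_0w^{-1})$.
\item $\St(\sO)=HC_x$, and this set is a neighborhood of $x$.
\item If $y\in C_x$ and $\varphi(y)=w$, then $y\in\sO$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) Let $z=\theta(x^{w_0})=x^{ww_0}$. Then $U_z=\theta(U_x^-)$ and $\delta(z,x)=w_0w^{-1}$, so the claim is (B2).

(ii) For $y\in C_x$, Lemma \ref{lem:contract} shows that the points $\lambda(t)y\in Hy$ converge to $x$ as $t\to 0$. Thus $HC_x\subseteq\St(\sO)$.

For the converse, we use that $H$ is an $F$-analytic group with Lie algebra $\mathfrak g^\theta$. Let $\beta\in\Phi^-\setminus\Psi$ and $\xi\in\mathfrak g_\beta$. Then $\theta\beta\in\Phi^+$, so
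\[
\xi=(\xi+\theta\xi)-\theta\xi\in\mathfrak g^\theta+\mathfrak p_x .
\]
It follows that $\mathfrak g=\mathfrak g^\theta+\mathfrak u_\Psi+\mathfrak p_x$. Hence the analytic map $H\times U_\Psi\to\cB$ given by $(h,u)\mapsto hux$ is a submersion at $(1,1)$. By the implicit function theorem, its image $HC_x$ is a neighborhood of $x$. Any orbit with $x$ in its closure meets this $H$-stable set, and so is contained in it.

(iii) Write $y=ux$ with $u\in U_\Psi$, and put $v=u^{-1}\theta(u)$. Then $v\in U_\Psi=U_x^-\cap U_{\theta x}^-$, and
\[
\delta(x,v\theta x)=\varphi(y)=w=\delta(x,\theta x).
\]
By (B2), $v\theta x=v'\theta x$ for some $v'\in U_x\cap U_{\theta x}^-$. Both $v$ and $v'$ lie in $U_{\theta x}^-$, so $v=v'\in U_x\cap U_x^-=\{1\}$. Thus $u$ is $\theta$-fixed, and $u\in H$ by Lemma \ref{lem:contract}.
\end{proof}

\begin{corollary}\label{cor:strict}
If $\sO\leq\sZ$ and $\sO\neq\sZ$, then $\varphi(\sO)<\varphi(\sZ)$ in the Bruhat order of $W$.
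\end{corollary}
\begin{proof}
We have $\varphi(\sO)\leq\varphi(\sZ)$ by (B4). Parts (ii) and (iii) of Proposition \ref{prop:cell} exclude equality.
\end{proof}

\section{Orbits meeting a panel}\label{sec:panels}
We now describe the order within each class $\sO[s]$, and then compare the stars of its members. These are the local field versions of arguments familiar from \cite{Mat88,RS90}.

\subsection{The rank one picture}
\begin{lemma}\label{lem:rankone}
Let $\sO$ be an orbit, $w=\varphi(\sO)$, and $s\in S$.
\begin{enumerate}[(i)]
\item If $s$ is a complex ascent, then $\sO*s=\sO\times s$ and $\sO<\sO\times s$.
\item If $s$ is imaginary, then the orbits in $\sO[s]$ with $\varphi=w$ are $\sO$ and $\sO\times s$, which may coincide. Any other orbit in $\sO[s]$ has $\varphi=sw$ and lies above both of them. Moreover, $\sO\subseteq\sO*s$ if and only if $\sO=\sO\times s$.
\item If $s$ is a descent, then $\sO*s=\sO[s]$.
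\end{enumerate}
\end{lemma}
\begin{proof}
Let $x\in\sO$, let $\alpha$ be the simple root of $s$, and let $\Pi$ be the $s$-panel of $x$. Then $\sO[s]=H\Pi$ and $\sO*s=H(\Pi\setminus\{x\})$.

(i) Let $u\in U_\alpha$. The root $\theta\alpha$ is positive and not proportional to $\alpha$, so $\theta(u)\in N_s$. Put
\[
r=u\theta(u),\qquad c=r^{-1}\theta(r)=\theta(u)^{-1}u^{-1}\theta(u)u .
\]
Then $c\in N_s$ and $\theta(c)=c^{-1}$. The element $c$ has a unique unipotent square root $d$, and $d\in N_s$. Indeed, $d=\exp(\frac12\log c)$ in characteristic zero, and $d$ is a power of $c$ in odd characteristic.

By uniqueness $\theta(d)=d^{-1}$, so $\theta(rd)=rcd^{-1}=rd$. As $rd\in U_x$, Lemma \ref{lem:contract} gives $rd\in H$. Since $\theta(u)d\in N_s$ fixes $x^s$, we obtain
\[
ux^s=rd\,x^s\in\sO\times s .
\]
Therefore $\Pi\setminus\{x\}\subseteq\sO\times s$. This set has $x$ in its closure, and $\sO\times s\neq\sO$ by \eqref{eq:cross}.

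(ii) Here $U_{-\alpha}\subseteq U_\Psi$, so $\Pi\setminus\{x^s\}\subseteq C_x$. By Proposition \ref{prop:cell}, each $y\in\Pi\setminus\{x^s\}$ satisfies $Hy\geq\sO$, with equality if $\varphi(y)=w$. Since $\varphi(x^s)=w$, we may exchange the roles of $x$ and $x^s$. Thus each $y\in\Pi\setminus\{x\}$ satisfies $Hy\geq\sO\times s$, with equality if $\varphi(y)=w$. All the assertions follow from these two statements.

(iii) The element $w$ has maximal length among the values of $\varphi$ on $\Pi$. By Corollary \ref{cor:strict}, we get $\St(\sO)\cap\Pi=\sO\cap\Pi$. This is a neighborhood of $x$ in $\Pi$, so it contains a second point.
\end{proof}

The lemma translates directly into rules on the orbit graph.

\begin{corollary}\label{cor:rules}
Let $\sO$ be an orbit and $s\in S$.
\begin{enumerate}[(i)]
\item If $s$ is complex, then $\sO\times s$ is the only other orbit in $\sO[s]$.
\item If $s$ is imaginary, then $\sO\times s$ is the other orbit in $\sO[s]$ with the same value of $\varphi$ when there is one, and is $\sO$ otherwise.
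\item If $s$ is an ascent and $\sO\times s\neq\sO$, then $\sO*s=\sO[s]\setminus\sO$. In all other cases $\sO*s=\sO[s]$.
\end{enumerate}
\end{corollary}

\subsection{A lifting property}
\begin{lemma}\label{lem:lift}
Let $\sO$ and $\sZ$ be orbits.
\begin{enumerate}[(i)]
\item For $I\subseteq S$, we have $\sZ\subseteq\St(\sO)[I]$ if and only if $\ol{\sZ}$ meets $\sO[I]$.
\item Suppose that $\sO$ lies below every orbit in $\sO[s]$. Then $\St(\sO)=\St(\sO_1)[s]$ for every orbit $\sO_1\subseteq\sO[s]$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The first condition says that some orbit in $\sZ[I]$ lies above $\sO$. There are finitely many orbits, so this means $\sO\subseteq\ol{\sZ[I]}$. By \eqref{eq:sat}, it is equivalent to $\sO\subseteq\ol{\sZ}[I]$, which is the second condition.

(ii) By (i), $\sZ\subseteq\St(\sO_1)[s]$ if and only if $\ol{\sZ}$ meets $\sO_1[s]=\sO[s]$. By hypothesis, this happens exactly when $\ol{\sZ}$ contains $\sO$.
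\end{proof}

\section{Proof of the main theorem}\label{sec:proof}
It remains to identify the cell $C_x$ when there is no complex ascent.

\begin{lemma}\label{lem:nocomplex}
Suppose that $\sO$ has no complex ascent, and let $J$ be its set of ascents. Then $\varphi(\sO)w_0=w_J$.
\end{lemma}
\begin{proof}
The involution $\theta$ fixes the simple roots belonging to $J$. So it fixes pointwise the set $\Phi_J$ of roots in their span. Every other simple root is sent to a negative root, which cannot lie in $\Phi_J$.

Hence, for $\beta\in\Phi^+\setminus\Phi_J$, the root $\theta\beta$ has a strictly negative coefficient at some simple root outside $J$, and so is negative. Thus $\Psi=\Phi_J\cap\Phi^-$. Now $\Psi$ is the set of roots which are negative for $x$ and positive for $\theta(x^{w_0})=x^{\varphi(\sO)w_0}$. The latter chamber is therefore $x^{w_J}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
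(i) Let $x\in\sO$. Proposition \ref{prop:cell} and the $H$-invariance of $\delta$ give
\[
\St(\sO)=HC_x=(Hx^{ww_0})*(w_0w^{-1}).
\]

(ii) By Lemma \ref{lem:rankone}(i), each step strictly raises the orbit, so the process stops. The same lemma shows that Lemma \ref{lem:lift}(ii) applies at each step. Hence
\[
\St(\sO)=\St(\sO')[s_k]\cdots[s_1].
\]
By part (i) and Lemma \ref{lem:nocomplex}, we have $\St(\sO')=(\sO'\times w_J)*w_J$.

(iii) The type of each simple reflection is read from $\varphi$, and $\sO'$ is found by Corollary \ref{cor:rules}(i). Every $s\in J$ is imaginary for $\sO'$. So \eqref{eq:cross} shows that $\varphi(\sO'\times v)=\varphi(\sO')$ for all $v\in W_J$. Thus $\sO'\times w_J$ is reached by imaginary cross actions alone, and these are given by Corollary \ref{cor:rules}(ii).

By (B4), the operation $*\,w_J$ is the composite of the operations $*\,s$ along a reduced word. Each of these commutes with unions and is given on orbits by Corollary \ref{cor:rules}(iii). The operations $[s_j]$ are part of the orbit graph.

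(iv) Since $\pi_I$ is proper, $\ol{\pi_I(\sZ)}=\pi_I(\ol{\sZ})$. This contains $\pi_I(\sO)$ exactly when $\ol{\sZ}$ meets $\sO[I]$. Now apply Lemma \ref{lem:lift}(i).
\end{proof}

\section{Galois pairs}\label{sec:galois}
In this section $F$ is a finite extension of $\QQ_p$ and $\bG=\Res_{E/F}\bH_E$, with $\theta$ induced by the nontrivial automorphism of $E/F$. Chambers are then minimal parabolic $E$-subgroups of $\bH_E$, and apartments correspond to minimal Levi $E$-subgroups. A $\theta$-stable Levi subgroup descends to an $F$-subgroup of $\bH$. We first construct the invariant $\inv$, then follow it across a panel, and finally prove Theorem \ref{thm:galois}.

\subsection{Relative invariants}
For a connected reductive group $\bL$, let $\pi_1(\bL)$ be the quotient of its absolute cocharacter lattice by the coroot lattice. Put $\Gamma_F=\Gal(\ol F/F)$ and $\Gamma_E=\Gal(\ol F/E)$. We use Kottwitz's theorem in the form given by Borovoi.

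\begin{theorem}[{\cite[\S1]{Kot86}, \cite[\S\S3, 5]{Bor98}}]\label{thm:kottwitz}
For connected reductive $F$-groups $\bL$ there is a bijection of pointed sets
\[
\kappa_{\bL}\colon H^1(F,\bL)\to\bigl(\pi_1(\bL)_{\Gamma_F}\bigr)_{\mathrm{tors}},
\]
functorial in $\bL$. Twisting by a cocycle $c$ with values in $\bL$ corresponds to translation by $\kappa_{\bL}(c)$.
\end{theorem}

Let $\Lambda$ and $\Lambda_s$ be the groups $\pi_1(\cdot)_{\Gamma_E}$ for Levi factors of $P$ and of $P_s$, regarded as $E$-groups. Inner automorphisms act trivially on $\pi_1$. So $\Lambda$ and $\Lambda_s$ are canonically identified with the corresponding groups for any Levi factor of any parabolic subgroup of the same type. The group $W$ acts on $\Lambda$, and $s$ acts trivially on the quotient $\Lambda_s$.

The absolute simple roots which restrict to the simple root of $s$ form one Galois orbit. Their coroots therefore have a common image $a_s\in\Lambda$, and
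\[
\Lambda_s=\Lambda/\ZZ a_s .
\]
In $\Lambda\otimes\QQ=X_*(A)\otimes\QQ$, the element $a_s$ is a nonzero multiple of the relative coroot.

Galois conjugation induces an involution $\sigma$ of $\Lambda$. For a value $w$ of $\varphi$ we put $\tau_w=w\sigma$. Suppose that $\varphi(x)=w$, and let $\bM_x\subseteq\bH$ be the $F$-group attached to the $\theta$-stable apartment $\Sigma$ of $x$. The identifications of $\pi_1(\bM_x)_{\Gamma_E}$ with $\Lambda$ through $x$ and through $\theta x$ differ by $w$. Using the first of them, $\Gal(E/F)$ acts by $\tau_w$, so that
\[
\pi_1(\bM_x)_{\Gamma_F}=\Lambda/(1-\tau_w)\Lambda .
\]

Now let $\sO=Hx$ and $\sO'=Hx'$ both have $\varphi=w$. By (B1), some $g\in G$ carries $(x,\Sigma)$ to $(x',\Sigma')$. Both $g$ and $\theta(g)$ then carry $(\theta x,\Sigma)$ to $(\theta x',\Sigma')$. Hence $c=g^{-1}\theta(g)$ lies in $\bM_x(E)$. It is a cocycle for $\Gal(E/F)$, and we set
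\[
\inv(\sO,\sO')=\kappa_{\bM_x}(c)\in\Lambda/(1-\tau_w)\Lambda .
\]
A different choice of $g$ changes $c$ by a coboundary, and the two pairs are unique up to $H$. So this is well defined. Cohomological parametrizations of this kind are standard; compare \cite{LR03}.

\begin{lemma}\label{lem:inv}
For orbits with a common value of $\varphi$, the following hold.
\begin{enumerate}[(i)]
\item $\inv(\sO,\sO'')=\inv(\sO,\sO')+\inv(\sO',\sO'')$.
\item $\inv(\sO,\sO')=0$ if and only if $\sO=\sO'$.
\item $\inv(\sO\times s,\sO'\times s)=s\inv(\sO,\sO')$ for all $s\in S$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $g'$ and $c'$ be the data for $(\sO',\sO'')$. The cocycle of $g'g$ is $(g^{-1}c'g)c$. Conjugation by $g$ identifies the twist of $\bM_x$ by $c$ with $\bM_{x'}$, so the claim follows from Theorem \ref{thm:kottwitz}.

(ii) The map $\kappa_{\bM_x}$ and the inflation from $\Gal(E/F)$ are injective. So the invariant vanishes exactly when $c$ is a coboundary in $\bM_x(E)$. In that case $g$ can be chosen in $H$. The converse is clear.

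(iii) The same $g$ carries $(x^s,\Sigma)$ to $(x'^s,\Sigma')$. Only the identification with $\Lambda$ changes, and it changes by $s$.
\end{proof}

\subsection{Crossing a panel}
\begin{lemma}\label{lem:galoispanel}
Let $\sO$ be an orbit with $\varphi(\sO)=w$, and suppose that $s$ is not complex for $\sO$.
\begin{enumerate}[(i)]
\item If $s$ is imaginary, then $\sO\times s=\sO$, and $\sO[s]$ contains an orbit with $\varphi=sw$.
\item Suppose that $\varphi(\sO')=w$, and that $\sO_1\subseteq\sO[s]$ and $\sO_1'\subseteq\sO'[s]$ have the same value of $\varphi$. Then $\inv(\sO_1,\sO_1')$ and $\inv(\sO,\sO')$ have the same image in
\[
\Lambda_s/(1-\tau_w)\Lambda_s=\Lambda_s/(1-\tau_{sw})\Lambda_s .
\]
\item If $s$ is real, then the invariants $\inv(\sO,\sO_1)$ of the top orbits $\sO_1\subseteq\sO[s]$ are exactly the elements of the image of $\ZZ a_s$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $x\in\sO$, and let $\alpha$ be the simple root of $s$. Let $\bL$ be the Levi subgroup generated by $\bM_x$ and the root groups of $\pm\alpha$. Since $\theta\alpha=\pm\alpha$, it is defined over $F$.

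(i) The $\theta$-stable group $U_{-\alpha}$ is the group of $E$-points of a nontrivial unipotent $F$-group. So it contains a $\theta$-fixed element $u\neq1$ and an element $u'$ which is not $\theta$-fixed. The chamber $ux\neq x$ lies in $\sO$ and in the $s$-panel of $x$. Hence $\sO\times s=\sO$ by Lemma \ref{lem:rankone}(ii). The proof of Proposition \ref{prop:cell}(iii) shows that $\varphi(u'x)\neq w$.

(ii) Let $g$ and $c$ be the data for $(\sO,\sO')$. The Levi subgroup attached to $x'=gx$ is $g\bL g^{-1}$. Choose $x_1\in\sO_1$ in the $s$-panel of $x$. By Theorem \ref{thm:HW} applied to $\Res_{E/F}\bL_E$, there is a $\theta$-stable apartment $\Sigma_1$ with
\[
(x_1,\Sigma_1)=l\,(x,\Sigma)\quad\text{for some }l\in\bL(E).
\]
In the same way, $\sO'_1$ is represented by a pair $gl'(x,\Sigma)$ with $l'\in\bL(E)$ whose apartment is $\theta$-stable.

Put $m=l'l^{-1}$. Then $\inv(\sO_1,\sO_1')$ is computed from $gm$, whose cocycle is $m^{-1}c\,\theta(m)$. This is cohomologous to $c$ in $\bL$. By functoriality, both invariants map to $\kappa_{\bL}(c)$.

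(iii) Applying (ii) to the pairs $(\sO,\sO)$ and $(\sO,\sO_1)$ shows that every such invariant lies in the image of $\ZZ a_s$.

For the converse, note that $\tau_w$ preserves the infinite cyclic group $\ZZ a_s$, and acts on it by $-1$ because $\theta\alpha=-\alpha$. So the image of $a_s$ in $\Lambda/(1-\tau_w)\Lambda$ has order at most two. By Theorem \ref{thm:kottwitz}, it corresponds to a class in the kernel of
\[
H^1(F,\bM_x)\to H^1(F,\bL).
\]
Such a class comes from an $F$-point of $\bL/\bM_x$. The map $\bL(E)\to(\bL/\bM_x)(E)$ is surjective, since $\bM_x$ is a Levi factor of a parabolic $E$-subgroup of $\bL$. Hence the class is represented by $g^{-1}\theta(g)\in\bM_x(E)$ for some $g\in\bL(E)$.

The chamber $gx$ lies in the $s$-panel of $x$, the apartment $g\Sigma$ is $\theta$-stable, and $\theta(gx)=g\,\theta x$. Thus $\varphi(gx)=w$, and $\inv(\sO,Hgx)$ is the image of $a_s$.
\end{proof}

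\subsection{Proof of Theorem \ref{thm:galois}}\label{ssec:galoisproof}
Lemmas \ref{lem:rankone} and \ref{lem:galoispanel}(i) have the following two consequences for any orbit $\sO$ and any $s\in S$.
\begin{enumerate}[(a)]
\item The top orbits are together dense in $\sO[s]$. On them, $\varphi$ is the longest element of $\langle s\rangle\varphi(\sO)\langle\sigma(s)\rangle$.
\item If $s$ is an ascent, then $\sO$ lies below every orbit in $\sO[s]$.
\end{enumerate}

By (a), the lengths of the $\varphi(\sO_j)$ strictly increase, so the sequence does reach $w_0$. Corollary \ref{cor:strict} gives $\St(\sO_k)=\sO_k$. By (b) and Lemma \ref{lem:lift}(ii), we get $\St(\sO_0)=\sO_k[s_k]\cdots[s_1]$. Therefore
\begin{equation}\label{eq:walk}
\sO_0\leq\sZ_0\quad\Longleftrightarrow\quad\sO_k\subseteq\sZ_0[s_1]\cdots[s_k].
\end{equation}

Put $\cT_0=\sZ_0$, and let $\cT_j$ be the union of the top orbits of the classes $\sZ[s_j]$ with $\sZ\subseteq\cT_{j-1}$. By (a), the function $\varphi$ takes the constant value $v_j=\varphi(\sZ_j)$ on $\cT_j$. Induction using (a) and \eqref{eq:sat} gives
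\[
\cT_j\subseteq\sZ_0[s_1]\cdots[s_j]\subseteq\ol{\cT_j}.
\]
Since $\sO_k$ is a maximal orbit, \eqref{eq:walk} is equivalent to $\sO_k\subseteq\cT_k$.

We claim that
\begin{equation}\label{eq:claim}
\{\inv(\sZ_j,\sZ)\mid\sZ\subseteq\cT_j\}=\text{the image of $K_j$ in }\Lambda/(1-\tau_{v_j})\Lambda .
\end{equation}
This is clear for $j=0$. Assume it for $j-1$, and write $s=s_j$.

If $s$ is a complex descent of $\sZ_{j-1}$, then $\sZ_j=\sZ_{j-1}$ and $\cT_j=\cT_{j-1}$, so nothing changes. If $s$ is a complex ascent, then $\sZ_j$ and $\cT_j$ are obtained by the cross action of $s$, and Lemma \ref{lem:inv}(iii) applies.

Suppose that $s$ is not complex. Let $\sZ\subseteq\cT_{j-1}$, and let $y\in K_{j-1}$ represent $\inv(\sZ_{j-1},\sZ)$. By Lemma \ref{lem:galoispanel}(ii), the invariants of the top orbits of $\sZ[s]$ relative to $\sZ_j$ lie in the image of $y+\ZZ a_s$. The reflection $s$ is real for these orbits. So the invariants fill that image, by Lemmas \ref{lem:galoispanel}(iii) and \ref{lem:inv}(i). Every $y\in K_{j-1}$ occurs for some $\sZ$, and \eqref{eq:claim} follows.

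Finally, $\inv(\sZ_k,\cdot)$ is injective on the orbits with $\varphi=v_k$, by Lemma \ref{lem:inv}. So \eqref{eq:claim} shows that $\sO_k\subseteq\cT_k$ if and only if $v_k=w_0$ and $\inv(\sZ_k,\sO_k)$ lies in the image of $K_k$. \qed

\section{Examples}\label{sec:examples}
Our first example shows how the orbit graph of a split group depends on the field.

\begin{example}
Let $\bG$ be split, let $H=\bG^\theta(F)$, and let $s$ be real for $\sO=Hx$, with simple root $\alpha$. On the corresponding group $SL(2)$, the involution $\theta$ inverts the diagonal torus. So it is conjugation by $j=\left[\begin{smallmatrix}0&d\\1&0\end{smallmatrix}\right]$ for some $d\in F^\times$.

The $s$-panel of $x$ is $\mathbb P^1(F)$, with $x=[1:0]$. The reflection $s$ is imaginary at $[v]$ exactly when $j$ fixes $[v]$, that is, when
\[
c=\det(v,jv)=v_1^2-dv_2^2
\]
vanishes. Otherwise the matrix $g$ with columns $v$ and $c^{-1}jv$ carries $x$ to $[v]$, and $g^{-1}\theta(g)=\alpha^\vee(c)^{-1}$.

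Thus the top orbits in $\sO[s]$ are the orbits $Hgx$ with $g^{-1}\theta(g)=\alpha^\vee(c)$, where the Hilbert symbol $(c,d)$ is $1$. The class contains a lower orbit if and only if $d$ is a square.
\end{example}

Next we compute a whole poset using Theorem \ref{thm:main}. It exhibits the failure described in the introduction.

\begin{example}\label{ex:ternary}
Let $F=\QQ_3$, let $G=GL(3,F)$, and let $H$ be the orthogonal group of the isotropic form $\langle1,1,1\rangle$. By Witt's theorem, three orbits of flags $V_1\subset V_2$ are not open:
\begin{itemize}
\item $\sO_0$, of dimension $1$, where $V_2=V_1^\perp$;
\item $\sO_1$, of dimension $2$, where $V_1$ is isotropic and $V_2$ is nondegenerate;
\item $\sO_2$, of dimension $2$, where $V_1$ is anisotropic and $V_2$ is degenerate.
\end{itemize}
The open orbits have dimension $3$ and correspond to ordered diagonalizations modulo squares. There are ten, namely the rearrangements of $(1,1,1)$, $(1,-1,-1)$ and $(-1,3,-3)$.

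Let $s_i$ be the simple reflection which moves $V_i$. For $i=1,2$, the only ascent of $\sO_i$ is $s_i$. It is imaginary, and $\sO_i\times s_i=\sO_i$. Theorem \ref{thm:main}(ii) gives $\St(\sO_i)=\sO_i[s_i]$. So the open orbits above $\sO_1$ are the four of the form $(a,-a,-1)$, and those above $\sO_2$ are the four of the form $(-1,a,-a)$.

The reflection $s_1$ is a complex ascent of $\sO_0$, with $\sO_0\times s_1=\sO_2$. Hence $\St(\sO_0)=\sO_2[s_2][s_1]=\cB$. It follows that each of the three open orbits
\[
(1,1,1),\qquad(3,-1,-3),\qquad(-3,-1,3)
\]
has boundary exactly $\sO_0$. If $\sZ$ is one of these, then $\sZ[s_1]$ and $\sZ[s_2]$ consist of open orbits only. So no simple reflection lowers $\sZ$, although $\sZ$ is not closed. In particular, the Bruhat order is not graded by dimension.
\end{example}

We end with an application of Theorem \ref{thm:galois} to an exceptional group.

\begin{example}
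Consider the Galois pair with $\bH$ split of type $E_8$. Then $\Lambda$ is the coroot lattice, $\sigma=1$ and $\tau_{w_0}=-1$. The open orbits are those with $\varphi=w_0$, and every $s\in S$ is real for them. By Lemmas \ref{lem:inv} and \ref{lem:galoispanel}(iii), they form a principal homogeneous set under $\Lambda/2\Lambda$, so there are $256$ of them.

If $\sZ_0$ is open, then $K_k$ is spanned by the simple coroots $a_{s_1},\dots,a_{s_k}$. The reflections $s_j$ are exactly those which occur in a reduced word for $w_0\varphi(\sO_0)$. If $m$ distinct ones occur, then $\sO_0$ lies in the closure of exactly $2^m$ open orbits. These form a coset of the span of the corresponding $m$ simple coroots in $\Lambda/2\Lambda$.
\end{example}

\begin{thebibliography}{HW93}

\bibitem[Bor98]{Bor98}
M.~Borovoi, \emph{Abelian Galois cohomology of reductive groups}, Mem. Amer. Math. Soc. \textbf{132} (1998), no.~626.

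\bibitem[BT65]{BT65}
A.~Borel and J.~Tits, \emph{Groupes r\'eductifs}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{27} (1965), 55--152.

\bibitem[BT72]{BT72}
A.~Borel and J.~Tits, \emph{Compl\'ements \`a l'article ``Groupes r\'eductifs''}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{41} (1972), 253--276.

\bibitem[GM17]{GM17}
J.~Gandini and A.~Maffei, \emph{The Bruhat order on Hermitian symmetric varieties and on abelian nilradicals}, arXiv:1708.05523.

\bibitem[Hun19]{Hun19}
M.~Hunnell, \emph{Minimal parabolic $k$-subgroups acting on symmetric $k$-varieties corresponding to $k$-split groups}, arXiv:1907.09353.

\bibitem[HW93]{HW93}
A.~G. Helminck and S.~P. Wang, \emph{On rationality properties of involutions of reductive groups}, Adv. Math. \textbf{99} (1993), 26--96.

\bibitem[Kot86]{Kot86}
R.~E. Kottwitz, \emph{Stable trace formula: elliptic singular terms}, Math. Ann. \textbf{275} (1986), 365--399.

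\bibitem[LR03]{LR03}
E.~Lapid and J.~Rogawski, \emph{Periods of Eisenstein series: the Galois case}, Duke Math. J. \textbf{120} (2003), 153--226.

\bibitem[Mat88]{Mat88}
T.~Matsuki, \emph{Closure relations for orbits on affine symmetric spaces under the action of minimal parabolic subgroups}, Adv. Stud. Pure Math. \textbf{14} (1988), 541--559.

\bibitem[MS98]{MS98}
J.~G.~M. Mars and T.~A. Springer, \emph{Hecke algebra representations related to spherical varieties}, Represent. Theory \textbf{2} (1998), 33--69.

\bibitem[Off17]{Off17}
O.~Offen, \emph{On parabolic induction associated with a $p$-adic symmetric space}, J. Number Theory \textbf{170} (2017), 211--227.

\bibitem[RS90]{RS90}
R.~W. Richardson and T.~A. Springer, \emph{The Bruhat order on symmetric varieties}, Geom. Dedicata \textbf{35} (1990), 389--436.

\bibitem[Wys16]{Wys16}
B.~J. Wyser, \emph{The Bruhat order on clans}, J. Algebraic Combin. \textbf{44} (2016), 495--517.

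\end{thebibliography}

\end{document}
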